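\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\def\RR{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\begin{center}
{\Large\bf Non-uniqueness of the sound speed and the source for multi-wave imaging in attenuating media}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\renewcommand{\abstractname}{}
\begin{abstract}
\noindent{\sc Abstract.} We ask whether one TAT/PAT measurement determines both the sound speed and the initial pressure in a medium with known damping, and we prove that it does not. Let the damping coefficient be any smooth, compactly supported, nonnegative radial function on $\RR^3$ which is a positive constant near the origin, no matter how small or large. For every $k$ we construct families, of arbitrarily high dimension, of non-trapping speeds and nonnegative sources of class $C^k$ that produce the same data for all times. For weak damping the speeds can be taken as close to a constant as we wish. We end with an explicit $C^\infty$ example in which the damping is also unknown.
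\end{abstract}

\noindent{\it Keywords:} Multiwave imaging; damped wave equation; unknown sound speed; non-uniqueness; resonances
\bigskip

\centerline{\sc 1. Introduction}

In {\it thermoacoustic} and {\it photoacoustic tomography} (TAT/PAT) a brief electromagnetic pulse is absorbed inside a body and leaves behind an excess pressure $f$, which travels outward as ultrasound. Recovering $f$ from recordings of this wave is the acoustic half of the imaging problem, and the only half considered here. For a known medium it is well understood. Stefanov and Uhlmann \cite{SU09} proved uniqueness and stability for a variable speed and gave a Neumann series. Homan \cite{Homan} treated the damped wave equation, with a series that converges for small damping, and Palacios \cite{P16} removed the smallness by making the time reversal dissipative. Partial data and memory terms are studied in \cite{P21,AP18,AP25}.

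All these methods take the sound speed as an input, and in practice it is not available. Whether the measurement determines the speed {\it together with} the source is one of the main open questions of the subject \cite{KK,KL}. The work on it concerns media without attenuation, where the linearized problem is unstable \cite{SU13} but uniqueness has been confirmed in many classes. Finch and Hickmann \cite{FH} proved it for smooth radial non-trapping speeds in odd dimensions. It also holds under harmonicity assumptions \cite{LU,KM}, under monotonicity \cite{KU}, for certain piecewise constant speeds \cite{KL}, under a constitutive relation between speed and source \cite{Mor}, and in one dimension \cite{Fei}. We know of no counterexample in the literature, with or without attenuation.

We consider the question for the model of \cite{Homan,P16},
\begin{equation}\label{eq}
\left\{\begin{array}{rcl}
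(\partial_t^2+a\partial_t-c^2\Delta)u&=&0\ \text{ in }(0,\infty)\times\RR^3,\\
u|_{t=0}&=&f,\\
\partial_tu|_{t=0}&=&-af,
\end{array}\right.
\end{equation}
where $c>0$, $a\ge0$, and $c-1$, $a$, $f$ vanish outside a ball $\Omega$. The measurement is $u|_{(0,\infty)\times\partial\Omega}$.

In this article we show that the answer is negative, even if $a$ is known exactly and is arbitrarily weak. Our examples are radial and non-trapping, which is the geometry where \cite{FH} gives uniqueness for $a=0$.

The mechanism is the following. For radial data the Laplace transform of the measurement is essentially a quotient $N(s)/J(s)$. The zeros of the Jost function $J$ are the resonances of the medium, and $N$ encodes the source. If $a=a_0$ on a ball containing the source, then $N$ is symmetric under $s\mapsto-a_0-s$. A source can therefore cancel a resonance only if it also vanishes at its mirror image. For $a_0=0$ the mirror image is never a resonance, but for $a_0>0$ both points may lie in the left half-plane. We create many resonances on the line $\operatorname{Re}s=-a_0/2$, move them by changing $c$ while all other resonances stay fixed, and cancel them with the source. The difficulty is to do this with $a$ fixed as a function of $x$ and with $c$ regular at the origin. This leaves finitely many nonlinear conditions, which we meet by a dimension argument.

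Several ingredients have earlier sources. Reducing an absorbing one-dimensional medium to a problem with two potentials goes back to Jaulent \cite{Jau}. Moving finitely many zeros of a Jost function is familiar from the inverse resonance problem without damping \cite{Kor}. The modes that a source fails to excite play a central role in \cite{Fei}, and the transformation operator of Section 5 is classical \cite{Mar}.

We do not settle the problem for $a=0$. Also, for known damping our speeds are of class $C^k$ with $k$ arbitrary but finite, and we do not know whether $C^\infty$ can be reached in that case.
\bigskip

\centerline{\sc 2. Preliminaries}

The coefficients and sources below are real and radial, and we regard them as functions of $r=|x|$. Recall that an even $C^j$ function of $r$ defines a $C^j$ function on $\RR^3$.

Fix $\mu>0$. Let $X^m$ be the Banach space of real $C^m$ functions $h(\tau)$ on $[0,\infty)$, and $Z^m$ that of real $C^m$ functions $U(\tau,t)$ on $[0,\infty)^2$, for which
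$$\|h\|_{X^m}=\max_{j\le m}\sup e^{\mu\tau}|h^{(j)}|,\qquad \|U\|_{Z^m}=\max_{|\alpha|\le m}\sup e^{\mu(\tau+t)}|\partial^\alpha U|$$
are finite. A subscript $L$ denotes the subspace of functions that vanish for $\tau\ge L$, respectively for $\tau+t\ge L$. We also write
$$Y^m=\{h\in X^m:\ h^{(2j)}(0)=0\text{ for }0\le 2j\le m\},\qquad \hat K(s)=\int_0^\infty e^{-2st}K(t)\,dt.$$

We describe a speed by its logarithmic derivative in the travel time $\tau=\int_0^r dr/c$. Thus to $h\in X^n$ we associate
\begin{equation}\label{speed}
c_h(\tau)=\exp\Big(-\int_\tau^\infty h\Big),\qquad r_h(\tau)=\int_0^\tau c_h,
\end{equation}
and the speed $c$ given by $c(r_h(\tau))=c_h(\tau)$. Notice that $h=dc/dr$. If $h\in X^n_L$, then $c=1$ for $r\ge r_h(L)$. If moreover $h\in Y^n$, the odd extension of $h$ is $C^n$, and so $c\in C^{n+1}(\RR^3)$.

For $h\in X^n_L$ consider the equation
\begin{equation}\label{ode}
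c^2\frac{d^2y}{dr^2}=(s^2+as)y.
\end{equation}
Let $\varphi(r,s)$ be the solution with $\varphi=0$ and $\partial_r\varphi=1$ at $r=0$, and let $e(r,s)$ be the solution that equals $e^{-s\tau}$ for large $r$. We define the entire functions
$$J(s)=e(0,s),\qquad N(s)=\int_0^\infty\varphi(r,s)\,f(r)\,c(r)^{-2}\,r\,dr.$$

\begin{lemma}\label{data}
Let $f\in C^1_0(\RR^3)$. For $s>0$, and $r\ge r_h(L)$ beyond the supports of $a$ and $f$, the solution of \eqref{eq} satisfies
\begin{equation}\label{quot}
\int_0^\infty e^{-st}u(t,x)\,dt=\frac{s}{r}\,\frac{N(s)}{J(s)}\,e^{-s(r+L-r_h(L))}.
\end{equation}
\end{lemma}

\begin{proof}
The energy of $u$ does not increase, so the left hand side exists. It is the unique $H^2$ solution $v$ of $(s^2+as-c^2\Delta)v=sf$, and hence it is radial. Then $y=rv$ solves $-y''+c^{-2}(s^2+as)y=sc^{-2}rf$, vanishes at $0$, and is square integrable. The Wronskian $e\,\partial_r\varphi-\varphi\,\partial_re$ equals $J(s)$, which is not zero because $v$ is unique. By variation of constants, $y=sN(s)e(r,s)/J(s)$ beyond the support of $f$.
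\end{proof}
\bigskip

\centerline{\sc 3. Main result}

\begin{theorem}\label{main}
Let $a\in C_0^\infty(\RR^3)$ be radial, nonnegative, and equal to a constant $a_0>0$ near the origin. Let $k,d\ge1$ be integers. Then there exist
\begin{itemize}
\item[(a)] a ball $\Omega\supset\supp a$,
\item[(b)] a compact set $\mathcal S\subset C^k(\RR^3)$, of covering dimension at least $d$, consisting of positive radial non-trapping speeds equal to $1$ outside $\Omega$,
\item[(c)] for each $c\in\mathcal S$, a radial source $f_c\in C_0^k(\Omega)$ with $f_c\ge0$ and $f_c\not\equiv0$,
\end{itemize}
such that the solutions of \eqref{eq} for the pairs $(c,f_c)$, $c\in\mathcal S$, all coincide in $(0,\infty)\times(\RR^3\setminus\Omega)$. The sources $f_c$ are not all equal. If $\int_0^\infty a(r)\,dr\le1/2$, then $\mathcal S$ can be chosen inside any $C^k$ neighborhood of the constant speed $1$.
\end{theorem}

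In particular there are pairs with $c_1\ne c_2$ and $f_1\neq f_2$ that no exterior measurement can tell apart, however long it lasts. The ball $\Omega$ is produced by the construction, and it is large when $a_0$ is small.
\bigskip

\centerline{\sc 4. The Jost function}

\noindent{\bf 4.1 Integral representation.} For $p,q\in X^0$ we set $Sp(\tau,t)=p(\tau+t)$ and
$$B_qW(\tau,t)=\int_\tau^\infty q(\sigma)W(\sigma,t)\,d\sigma,\qquad I_pU(\tau,t)=\int_\tau^{\tau+t}p(\sigma)U(\sigma,\tau+t-\sigma)\,d\sigma.$$
Both $B_q$ and $I_p$ preserve $Z^0_L$.

\begin{lemma}\label{ops}
Let $m\ge0$.
\begin{itemize}
\item[(i)] On $Z^0$ we have $\|B_q\|\le\|q\|_{L^1}$ and $\|I_p\|\le\|p\|_{L^1}$. The maps $(q,W)\mapsto B_qW$ and $(p,U)\mapsto I_pU$ are bounded from $X^m\times Z^{m+1}$ to $Z^{m+1}$.
\item[(ii)] If $p,q\in X^{m+1}$, then $I_pB_q:Z^m\to Z^{m+1}$ and $B_qS:X^m\to Z^{m+1}$ are bounded.
\item[(iii)] If $p,q\in X^m$ and $F,G\in Z^m$, the system
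\begin{equation}\label{sys}
U=F+B_qW,\qquad W=G-I_pU
\end{equation}
has a unique solution $U,W\in Z^m$, which depends smoothly on $(p,q,F,G)$. If $F,G\in Z^m_L$, then $U,W\in Z^m_L$.
\end{itemize}
\end{lemma}

\begin{proof}
If $e^{\mu(\tau+t)}|W|\le w(\tau)$, then
\begin{equation}\label{volt}
e^{\mu(\tau+t)}|B_qW|\le\int_\tau^\infty|q|w,\qquad e^{\mu(\tau+t)}|I_pW|\le\int_\tau^\infty|p|w.
\end{equation}
This gives the bounds on $Z^0$. The rest of (i) follows by induction from
\begin{align*}
\partial_\tau B_qW&=-qW,&\partial_tB_qW&=B_q\partial_tW,\\
(\partial_t-\partial_\tau)I_pU&=pU,&\partial_tI_pU&=S\big(p\,U(\cdot,0)\big)+I_p\partial_tU.
\end{align*}
For (ii) we combine these identities with
$$\partial_\tau I_pB_qW=I_{p'}B_qW-I_p(qW),\qquad \partial_tB_qSp=-q\,Sp-B_{q'}Sp.$$
The system \eqref{sys} is equivalent to $(1+I_pB_q)W=G-I_pF$, with $U$ given by its first equation. By \eqref{volt}, the norm of $(I_pB_q)^j$ on $Z^0$ is at most $(\|p\|_{L^1}+\|q\|_{L^1})^{2j}/(2j)!$. Hence $1+I_pB_q$ is invertible on $Z^0$ and on $Z^0_L$. By (ii) and bootstrapping it is invertible on $Z^m$. The dependence is smooth because inversion is a smooth map.
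\end{proof}

Given $h\in X^n$, let $\tilde a=a\circ r_h$ and
\begin{equation}\label{pq}
A(\tau)=\int_0^\tau\tilde a,\qquad p=\tfrac12(\tilde a-h)e^{-A},\qquad q=\tfrac12(\tilde a+h)e^{A}.
\end{equation}
Let $U,W\in Z^n$ solve \eqref{sys} with $F=0$ and $G=-Sp$, and define
$$\mathcal K(h)=(U+W)|_{\tau=0}\in X^n.$$

\begin{lemma}\label{jost}
If $h,\tilde a\in X^n_L$, then $\mathcal K(h)\in X^n_L$ and
$$J(s)=\kappa_h\big(1+\widehat{\mathcal K(h)}(s)\big),\qquad \kappa_h=\exp\Big(\tfrac12\int_0^\infty(\tilde a-h)\Big).$$
\end{lemma}

\begin{proof}
The claim on the support follows from Lemma \ref{ops}(iii). With primes denoting $\partial_\tau$, equation \eqref{ode} reads $y''-hy'=(s^2+\tilde as)y$. Put $\kappa(\tau)=\exp\frac12\int_\tau^\infty(\tilde a-h)$, and for $s\neq0$ define $P,Q$ by
$$\tfrac12(y-y'/s)=\kappa e^{-s\tau}P,\qquad \tfrac12(y+y'/s)=\kappa e^{A-s\tau}Q.$$
The equation becomes $P'=-qQ$, $Q'=2sQ+pP$. For $y=e$ we have $P=1$ and $Q=0$ when $\tau\ge L$, that is,
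$$P(\tau)=1+\int_\tau^\infty qQ,\qquad Q(\tau)=-\int_\tau^\infty e^{-2s(\sigma-\tau)}p(\sigma)P(\sigma)\,d\sigma.$$
By \eqref{sys}, these Volterra equations are solved by $P=1+\widehat{U(\tau,\cdot)}$ and $Q=\widehat{W(\tau,\cdot)}$. Finally, $J=\kappa(0)(P(0)+Q(0))$.
\end{proof}

\medskip
\noindent{\bf 4.2 Dependence on the sound speed.} We now find a reference speed at which $\mathcal K$ is a submersion up to finitely many directions. It is essential that these directions, and the bounds, do not depend on $L$.

\begin{proposition}\label{lin}
Let $a$ be as in Theorem \ref{main} and let $n\ge2$. There are $L_0>0$ and a smooth $h_0\le0$, supported in $(0,L_0)$, with the following properties.
\begin{itemize}
\item[(i)] $\mathcal K:X^n\to X^n$ is $C^1$ near $h_0$, and $a\circ r_h\in X^n_{L_0}$ for $h$ near $h_0$.
\item[(ii)] Let $D$ be the derivative of $\mathcal K$ at $h_0$. There are $G_1,\dots,G_m\in X^n_{L_0}$ and a bounded linear map $R:X^n\to Y^n\times\RR^m$ such that $(\eta,\gamma)=Ry$ satisfies
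$$D\eta-\sum_{j=1}^m\gamma_jG_j=y.$$
If $y\in X^n_L$ with $L\ge L_0$, then $\eta\in X^n_L$.
\end{itemize}
If $\int_0^\infty a\,dr\le1/2$, we can take $h_0=0$.
\end{proposition}

\begin{proof}
Choose $r_1>0$ with $\int_0^{r_1}a\,dr\le1/2$, and a smooth cutoff $0\le\chi\le1$ supported in $[0,r_1]$ with $\chi=1$ near $0$. If $\int_0^\infty a\,dr\le1/2$, choose them so that $\chi=1$ on $\supp a$. The reference speed is
$$c_0(r)=1+\int_r^\infty(1-\chi)a\,dr\ \ge1,$$
and $h_0$ is the function $-(1-\chi)a$ written in travel time. For this speed $p=(1-\chi/2)A'e^{-A}$ and $q=\frac12\chi A'e^A$, and $A\le1/2$ on the support of $\chi$. Therefore
\begin{equation}\label{small}
\|p\|_{L^1}\le1,\qquad\|q\|_{L^1}\le\tfrac12(e^{1/2}-1)<\tfrac13.
\end{equation}

Take $L_0$ such that $r_{h_0}(L_0)$ lies strictly beyond $\supp a$. Near $h_0$ the map $h\mapsto r_h\in C^{n+2}[0,L_0]$ is smooth, and so is $h\mapsto\tilde a\in X^{n+1}_{L_0}$. Together with \eqref{pq} and Lemma \ref{ops}(iii), this proves (i).

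In the rest of the proof $A,p,q,U,W$ correspond to $h_0$. They are smooth, with $p,q\in X^j_{L_0}$ and $U,W\in Z^j_{L_0}$ for all $j$. A dot denotes the derivative in the direction $\eta\in X^n$. By \eqref{pq},
\begin{equation}\label{pdot}
\eta\mapsto\dot p+\tfrac12e^{-A}\eta\quad\text{is bounded from }X^n\text{ to }X^{n+1}_{L_0}.
\end{equation}
Let $E(F,G)$ be the trace at $\tau=0$ of the sum of the two components of the solution of \eqref{sys}. The pair $(\dot U,\dot W+S\dot p)$ solves \eqref{sys} with $F=B_{\dot q}W-B_qS\dot p$ and $G=-I_{\dot p}U$. Hence
$$D\eta=-(1-M)\dot p+E(B_{\dot q}W,-I_{\dot p}U),\qquad\text{where }M\psi=E(-B_qS\psi,0).$$

By Lemma \ref{ops}(i) and (iii), the last term of $D\eta$ is bounded from $X^n$ to $X^{n+1}_{L_0}$. By (ii) and (iii) of the same lemma, $M$ maps $X^j$ to $X^{j+1}$ for all $j$ and preserves the subspaces with subscript $L$. On $X^0$, by \eqref{small},
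$$\|M\|\le\frac{(1+\|p\|_{L^1})\|q\|_{L^1}}{1-\|p\|_{L^1}\|q\|_{L^1}}<1.$$
So $1-M$ is invertible on $X^0$ and on $X^0_L$, and by bootstrapping also on $X^n$ and on $X^n_L$. Using \eqref{pdot} we obtain
$$D=D_0+C,\qquad D_0\eta=\tfrac12(1-M)(e^{-A}\eta).$$
Here $D_0$ is an automorphism of $X^n$ and of every $X^n_L$, while $C:X^n\to X^{n+1}_{L_0}$ is bounded. By the Arzel\`a--Ascoli theorem $C$ is compact on $X^n$. Since $Y^n$ is closed and of finite codimension, $D:Y^n\to X^n$ is Fredholm.

Given $y\in X^n$, we can add to $D_0^{-1}y$ an element of $X^n_{L_0}$ so that the sum $\eta$ lies in $Y^n$. Then $D\eta-y\in X^n_{L_0}$. Thus $X^n=D(Y^n)+X^n_{L_0}$, and some $G_1,\dots,G_m\in X^n_{L_0}$ span a complement of $D(Y^n)$. The operator $(\eta,\gamma)\mapsto D\eta-\sum\gamma_jG_j$ is onto and has finite dimensional kernel, so it has a bounded right inverse $R$. If $y\in X^n_L$ with $L\ge L_0$, then $D_0\eta=y+\sum\gamma_jG_j-C\eta\in X^n_L$, and hence $\eta\in X^n_L$.
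\end{proof}
\bigskip

\centerline{\sc 5. Proof of Theorem \ref{main}}

We take $n=k+1$ and $\mu=a_0/2$, and we let $h_0,L_0,m,G_j,R$ be as in Proposition \ref{lin}. Throughout,
$$z=s^2+a_0s.$$
Fix $b>0$ so small that $3\pi/b>a_0/2$, that $h_0=0$ on $[0,2b]$, and that $a\circ r_h=a_0$ on $[0,b]$ for all $h$ near $h_0$. Let $\ell=m+1+d$. For $1\le i\le\ell$ put
$$z_i=-(3\pi i/b)^2,\qquad\omega_i=(-z_i-a_0^2/4)^{1/2},\qquad s_i=-a_0/2+\sqrt{-1}\,\omega_i,$$
so that $z-z_i=(s-s_i)(s-\bar s_i)$. For $\delta\in\RR^\ell$ we define the monic polynomials
$$\Pi_0(z)=\prod_{i=1}^\ell(z-z_i),\qquad\Pi_\delta(z)=\Pi_0(z)\Big(1+\sum_{i=1}^\ell\frac{\delta_i}{z-z_i}\Big).$$
Different values of $\delta$ give different polynomials. We first construct speeds whose Jost functions have $\Pi_\delta$ as a factor.

\begin{proposition}\label{speeds}
For every small $\varepsilon>0$ there are $L\ge L_0$, a closed cube $\mathcal Q\subset\RR^\ell$ centered at $0$, entire functions $\mathcal E_\gamma\not\equiv0$ indexed by $\gamma\in\RR^m$, and continuous maps $\delta\mapsto h_\delta\in Y^n\cap X^n_L$ and $\delta\mapsto\gamma(\delta)\in\RR^m$ on $\mathcal Q$, such that $\|h_\delta-h_0\|_{X^n}\le\|R\|\varepsilon$ and
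\begin{equation}\label{target}
1+\widehat{\mathcal K(h_\delta)}(s)=\frac{\Pi_\delta(z)}{\Pi_0(z)}\,\mathcal E_{\gamma(\delta)}(s).
\end{equation}
\end{proposition}

\begin{proof}
Write $K_0=\mathcal K(h_0)$. The exponentials $e^{-2s_it}$, $e^{-2\bar s_it}$ are linearly independent on $(0,1)$. Hence we can choose real functions in $C_0^\infty(0,1)$ whose transforms take prescribed complex values at the points $s_i$, linearly in these values. A translation by $L-1$ multiplies the transform at $s_i$ by a number of modulus $e^{a_0(L-1)}$. So there are real $G_0^\sharp,\dots,G_m^\sharp\in C_0^\infty(L-1,L)$ with
$$\widehat{G_0^\sharp}(s_i)=-1-\hat K_0(s_i),\qquad\widehat{G_j^\sharp}(s_i)=-\hat G_j(s_i)\quad(j\ge1),$$
whose $C^n$ norms are $O(e^{-a_0L})$. Since $\mu=a_0/2$,
\begin{equation}\label{far}
\|G_j^\sharp\|_{X^n}=O(e^{-a_0L/2})\quad\text{as }L\to\infty.
\end{equation}
Set
$$T_\gamma=K_0+G_0^\sharp+\sum_{j=1}^m\gamma_j(G_j+G_j^\sharp)\in X^n_L,\qquad\mathcal E_\gamma=1+\hat T_\gamma.$$
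For every $\gamma$, the function $\mathcal E_\gamma$ vanishes at all the $s_i$, and it tends to $1$ as $s\to+\infty$.

The function $g_i(t)=2\omega_i^{-1}\operatorname{Im}e^{2s_it}$ has transform $1/(z-z_i)$. Therefore
$$H_i(\gamma)(t)=g_i(t)+\int_0^tg_i(t-t')T_\gamma(t')\,dt'$$
has transform $\mathcal E_\gamma/(z-z_i)$. For $t\ge L$ it equals $2\omega_i^{-1}\operatorname{Im}(e^{2s_it}\mathcal E_\gamma(s_i))=0$. So $H_i(\gamma)\in X^n_L$, and it is affine in $\gamma$. Equation \eqref{target} now reads
\begin{equation}\label{target2}
\mathcal K(h)=T_\gamma+\sum_i\delta_iH_i(\gamma).
\end{equation}

We look for $h=h_0+\eta$ with $(\eta,\gamma)=Ry$ and $y\in X^n_L$. By Proposition \ref{lin}(ii), equation \eqref{target2} is equivalent to
$$y=-\big[\mathcal K(h_0+\eta)-K_0-D\eta\big]+\Big[G_0^\sharp+\sum_j\gamma_jG_j^\sharp\Big]+\Big[\sum_i\delta_iH_i(\gamma)\Big].$$
For small $y$ the right hand side lies in $X^n_L$, by Proposition \ref{lin} and Lemma \ref{jost}. We consider it on the ball $\|y\|\le\varepsilon$.

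The first bracket vanishes at $y=0$. If $\varepsilon$ is small, independently of $L$, its Lipschitz constant is at most $1/4$. By \eqref{far} we can next choose $L$ so that the second bracket has norm at most $\varepsilon/4$ at $y=0$ and Lipschitz constant at most $1/8$. Finally we choose $\mathcal Q$ so small that the third bracket satisfies the same two bounds. The right hand side is then a contraction of the ball into itself, and its fixed point depends continuously on $\delta$.
\end{proof}

Let $c_\delta$, $r_\delta$, $\kappa_\delta$, $J_\delta$ be the objects associated with $h_\delta$. The speed $c_\delta$ is in $C^k(\RR^3)$ and depends continuously on $\delta$ in that space. Because of the exponential weight in $X^n$, it tends to $c_0$ in $C^k$ as $\varepsilon\to0$, regardless of the size of $L$. Since $h_0\le0$, we also have
$$r\,\frac{dc_\delta}{dr}\le C\varepsilon\,\tau e^{-\mu\tau}<c_\delta$$
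for small $\varepsilon$. This is the Herglotz condition $\frac{d}{dr}(r/c_\delta)>0$, which implies that $c_\delta$ is non-trapping.

We now construct sources that contain the same factor $\Pi_\delta$.

\begin{proposition}\label{sources}
If $\varepsilon$ is small and $\mathcal Q$ is shrunk, there is a linear map $\vartheta\mapsto f_\delta[\vartheta]\in C_0^k(\RR^3)$, defined for $\delta\in\mathcal Q$ on even $\vartheta\in C^\infty(\RR)$ supported in $[-b,b]$, with the following properties.
\begin{itemize}
\item[(i)] For the pair $(c_\delta,f_\delta[\vartheta])$ we have
$$N(s)=\kappa_\delta\,\Pi_\delta(z)\,\Theta(z),\qquad\Theta(z)=\int_0^b\vartheta(t)\cosh(t\sqrt z)\,dt.$$
\item[(ii)] If $\vartheta\not\equiv0$, the largest radius in the support of $f_\delta[\vartheta]$ is $r_\delta(\max\supp\vartheta)$.
\item[(iii)] There is $\vartheta_0$ such that, for each even $\vartheta_1\in C_0^\infty(-b,b)$ and all small enough $|\lambda|$, the functions $f_\delta[\vartheta_0+\lambda\vartheta_1]$, $\delta\in\mathcal Q$, are nonnegative and not identically zero.
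\end{itemize}
\end{proposition}

\begin{proof}
Extend $h=h_\delta$ to an odd function and put $V=h^2/4-h'/2$. On $[-2b,2b]$ this function is even, of class $C^{n-1}$, and $O(\varepsilon)$. For $0\le\tau\le b$ the damping equals $a_0$. Hence $\varphi=c_h(0)^{1/2}c_h^{1/2}\psi$ on this interval, where
$$\psi''-V\psi=z\psi,\qquad\psi(0)=0,\quad\psi'(0)=1.$$

Let $\Lambda(t)=-\frac12\int_0^tV$. In the coordinates $\xi=(t+\tau)/2$, $\zeta=(t-\tau)/2$, let $\Gamma(t,\tau)$ solve the Volterra equation
$$\Gamma=\Lambda(\xi)-\Lambda(\zeta)-\int_0^\xi\!\!\int_0^\zeta V(\xi'-\zeta')\,\Gamma\,d\zeta'd\xi',\qquad|\xi|,|\zeta|\le b.$$
Then $\Gamma$ is $C^n$ and $\|\Gamma\|_{C^1}=O(\varepsilon)$. By uniqueness it is even in $t$ and odd in $\tau$, so that $|\Gamma|\le C\varepsilon|\tau|$. It satisfies $\Gamma_{tt}=\Gamma_{\tau\tau}-V(\tau)\Gamma$ and $\Gamma(t,t)=\Lambda(t)$. Differentiating twice and integrating by parts, we see that the right hand side of
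\begin{equation}\label{trans}
\frac{\sinh(t\sqrt z)}{\sqrt z}=\psi(t)+\int_0^t\Gamma(t,\tau)\psi(\tau)\,d\tau
\end{equation}
solves $w''=zw$ with $w(0)=0$ and $w'(0)=1$. This proves \eqref{trans}.

Given $\vartheta$, define for $|\tau|\le b$
$$g=-\big(\Pi_\delta(\partial_t^2)\vartheta\big)',\qquad F(\tau)=g(\tau)+\int_\tau^b\Gamma(t,\tau)g(t)\,dt.$$
The function $F$ is odd, and its extension by zero is $C^n$. We set
$$f_\delta[\vartheta](r)=\kappa_\delta\Big(\frac{c_h(\tau)}{c_h(0)}\Big)^{1/2}\frac{F(\tau)}{r},\qquad r=r_\delta(\tau).$$
This is an even function of $r$ of class $C^{n-1}=C^k$. By \eqref{trans},
$$N(s)=\kappa_\delta\int_0^bF\psi\,d\tau=\kappa_\delta\int_0^bg(t)\frac{\sinh(t\sqrt z)}{\sqrt z}\,dt,$$
and integration by parts gives (i). The supports of $\vartheta$, $g$ and $F$ have the same right endpoint, by uniqueness for ordinary differential equations and for Volterra equations. This gives (ii).

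For (iii), take an even $\beta\in C^\infty(\RR)$ supported in $[-2b/3,2b/3]$, with $\beta'<0$ on $(0,2b/3)$. Let
$$\theta(t)=\int_{t-b/3}^{t+b/3}\beta,\qquad g_*(t)=-\theta'(t)=\beta(t-b/3)-\beta(t+b/3).$$
The Fourier transform of $\theta$ vanishes at $\pm\sqrt{-z_i}$. By the Paley--Wiener theorem, $\theta=\Pi_0(\partial_t^2)\vartheta_0$ with $\vartheta_0$ smooth, even and supported in $[-b,b]$.

The function $g_*$ is positive on $(0,b)$, is bounded below by a positive multiple of $t$ on $[0,b/3]$, and decreases on $[b/3,b]$. Consequently $\theta\le bg_*$ on $[b/3,b]$, and $t\theta(t)\le Cg_*(t)$ on $[0,b]$.

We have $\Pi_\delta(\partial_t^2)\vartheta_0=\theta+\sum\delta_i\theta_i$, where $\theta_i$ is even, supported in $[-b,b]$, and solves $\theta_i''-z_i\theta_i=\theta$. Thus
$$\theta_i'(t)=-\int_t^b\cos\big(\sqrt{-z_i}\,(t'-t)\big)\theta(t')\,dt'.$$
This formula on $[b/3,b]$, and oddness on $[0,b/3]$, show that $|\theta_i'|\le Cg_*$ on $[0,b]$. The function $(\Pi_\delta(\partial_t^2)\vartheta_1)'$ is odd and supported in a fixed compact subset of $(-b,b)$, so it is also bounded by a multiple of $g_*$ there, uniformly in $\delta$.

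We shrink $\mathcal Q$ so that $|\sum\delta_i\theta_i'|\le g_*/4$ on $[0,b]$. For $\vartheta=\vartheta_0+\lambda\vartheta_1$ with $|\lambda|$ small we then have $g_*/2\le g\le2g_*$ on $[0,b]$. Hence, for small $\varepsilon$,
$$F(\tau)\ge\tfrac12g_*(\tau)-2C\varepsilon\,\tau\theta(\tau)\ge\tfrac14g_*(\tau),\qquad0\le\tau\le b.\qedhere$$
\end{proof}

We can now conclude. By Lemma \ref{jost}, \eqref{target} and Proposition \ref{sources}(i), the factors $\kappa_\delta$ and $\Pi_\delta$ cancel in the quotient $N/J$. Lemma \ref{data} shows that for the pair $(c_\delta,f_\delta[\vartheta])$ and $r\ge r_\delta(L)$,
\begin{equation}\label{final}
\int_0^\infty e^{-st}u(t,x)\,dt=\frac sr\,\frac{\Pi_0(z)\,\Theta(z)}{\mathcal E_{\gamma(\delta)}(s)}\,e^{-s(r+L-r_\delta(L))}.
\end{equation}
The right hand side depends on $\delta$ only through the continuous map
$$\mathcal Q\ni\delta\longmapsto\big(\gamma(\delta),r_\delta(L)\big)\in\RR^{m+1}.$$
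A continuous map from an $\ell$-dimensional cube to $\RR^{m+1}$ has a fiber of covering dimension at least $\ell-m-1$, by Hurewicz's theorem \cite[Theorem VI.7]{HW}. In our case $\ell-m-1=d$. (To obtain just two points in one fiber, the Borsuk--Ulam theorem is enough.)

Let $\mathcal D$ be such a fiber, let $\mathcal S=\{c_\delta:\delta\in\mathcal D\}$, and let $\Omega$ be any ball centered at $0$ with radius larger than the common value of $r_\delta(L)$. By \eqref{final} and the injectivity of the Laplace transform, the solutions for $\delta\in\mathcal D$ coincide outside $\Omega$. By \eqref{target}, distinct points of $\mathcal D$ give distinct functions $\mathcal K(h_\delta)$, and hence distinct speeds. So the compact set $\mathcal D$ is homeomorphic to $\mathcal S$.

It remains to choose $\vartheta$ so that the sources are not all equal. Fix $\delta\ne\delta'$ in $\mathcal D$, and suppose that $f_\delta[\vartheta_1]=f_{\delta'}[\vartheta_1]$ for every even $\vartheta_1\in C_0^\infty(-b,b)$. Proposition \ref{sources}(ii) gives $r_\delta=r_{\delta'}$ on $(0,b)$, so the two speeds agree on the supports of these sources. Then the two functions $N$ agree, and Proposition \ref{sources}(i) gives $\kappa_\delta\Pi_\delta=\kappa_{\delta'}\Pi_{\delta'}$. This is impossible, since the polynomials are monic and distinct.

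So there is $\vartheta_1$ with $f_\delta[\vartheta_1]\ne f_{\delta'}[\vartheta_1]$. By linearity, $\vartheta=\vartheta_0+\lambda\vartheta_1$ gives different sources at $\delta$ and $\delta'$ for all $\lambda$ with at most one exception. We take such a $\lambda$, small enough for Proposition \ref{sources}(iii), and use this $\vartheta$ for every point of $\mathcal D$.

Finally, if $\int_0^\infty a\,dr\le1/2$ then $c_0=1$, and the last assertion of the theorem follows by taking $\varepsilon$ small.\qed

\begin{remark}
In this geometry the Jost function can be hidden only by the mechanism above. Suppose that two radial pairs $(c_j,f_j)$ as in Section 2 have the same exterior data, with the same damping, and that the nonzero sources are supported in a ball centered at $0$ where $a=a_0$. By \eqref{quot}, $N_2/N_1=e^{\sigma s}J_2/J_1$ for some real $\sigma$. The $N_j$ are entire functions of $z$ and are real for real $z$. They are not identically zero, by completeness of Sturm--Liouville eigenfunctions.

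By Lemma \ref{jost}, $J_2/J_1$ tends to a positive constant as $|s|\to\infty$ in the half-plane $\operatorname{Re}s\ge-a_0/2$. Since $z$ is real on its boundary, $\sigma=0$. This half-plane covers the whole $z$-plane, so $J_2/J_1$ is a rational function of $z$ with a finite limit at infinity. It is therefore constant unless $J_1$ vanishes at two points $s$ and $-a_0-s$ (possibly equal). For $a\equiv0$ all resonances lie in the open left half-plane and no such points exist, in agreement with \cite{FH}.
\end{remark}
\bigskip

\centerline{\sc 6. An explicit example}

If the damping is unknown as well, smooth examples can be written down by hand. They rest on a condition of the same kind as Heaviside's condition for a distortionless line.

Fix $0<R_0<L$ and an even function $0\le g\in C_0^\infty(-b,b)$, with $b$ small. Let $c$ be any smooth, positive, nondecreasing radial speed such that
$$c=c_*\ \text{ for }r\le c_*b,\qquad c=1\ \text{ for }r\ge R_0,\qquad\int_0^{R_0}\frac{dr}{c}=L,$$
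where $c_*$ is a constant. Set
$$a=\frac{dc}{dr}\ge0,\qquad f(x)=c_*^{-1}g(|x|/c_*).$$
Then $\tilde a=h$, so $p=0$ in \eqref{pq}, and Lemma \ref{jost} gives $J\equiv1$. On the support of $f$ we have $\varphi=c_*\sinh(s\tau)/s$, so that $sN(s)=\int_0^b\tau g(\tau)\sinh(s\tau)\,d\tau$. By Lemma \ref{data},
$$u(t,x)=\frac{(\tau-t)\,g(\tau-t)}{2|x|},\qquad\tau=|x|+L-R_0,\qquad|x|\ge R_0.$$
This expression involves neither the profile of $c$ nor the value $c_*$. We thus obtain an infinite dimensional family of $C^\infty$ triples $(c,a,f)$ with the same data, along which all three unknowns vary.

\renewcommand{\refname}{\centerline{\large\sc References}}
\end{document}
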